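\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}

\begin{document}
\small

\title{\bf A short proof of the exponential integrability of the Cram\'{e}r transform of log-concave probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
Let $\Lambda_{\mu}^{\ast}$ be the Cram\'er transform of a log-concave probability measure $\mu$ on $\mathbb{R}^n$.
Giannopoulos and Tziotziou showed that $\exp(c\Lambda_{\mu}^{\ast}/n)$ is $\mu$-integrable for some absolute constant $c>0$.
We give a one-page proof, based on Fubini's theorem and Jensen's inequality, of the explicit estimate
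$\mathbb{E}_{\mu}[\exp(c\Lambda_{\mu}^{\ast}/n)]\ls (en)^c/(1-c)^2$ for all $0<c<1$.
The optimal bound $\|\Lambda_{\mu}^{\ast}\|_{L^2(\mu)}=O(n\ln n)$ is an immediate consequence.
As an application of the method, we show that the points of half-space depth at most $\delta$ have measure
at most $90n\,\delta^{2/(n+1)}$.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a short and elementary proof of the main theorem of \cite{GT}, which concerns the
exponential moments of the Cram\'er transform. For a log-concave probability measure $\mu$ on $\mathbb{R}^n$, the
log-Laplace transform and the Cram\'er transform of $\mu$ are the convex functions
$$\Lambda_{\mu}(\xi)=\ln\int_{\mathbb{R}^n}e^{\langle\xi,z\rangle}d\mu(z)\qquad\hbox{and}\qquad
\Lambda_{\mu}^{\ast}(x)=\sup_{\xi\in\mathbb{R}^n}\{\langle x,\xi\rangle-\Lambda_{\mu}(\xi)\}.$$
The choice $\xi=0$ shows that $\Lambda_{\mu}^{\ast}\gr 0$.

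The interest in the distribution of $\Lambda_{\mu}^{\ast}$ under $\mu$ comes from random polytopes. Let $K_N$ be the convex
hull of $N$ independent points with law $\mu$. Brazitikos, Giannopoulos and Pafis \cite{BGP} showed that, under suitable
hypotheses, the expectation of $\mu(K_N)$ passes from values near $0$ to values near $1$ when $\ln N$ crosses
$\mathbb{E}_{\mu}(\Lambda_{\mu}^{\ast})$. Their method needs the first two moments of $\Lambda_{\mu}^{\ast}$ to be finite. They
verified this for uniform measures on convex bodies, and more generally for $\kappa$-concave measures with $\kappa>0$.
The log-concave case was settled by Giannopoulos and Tziotziou \cite[Theorem~1.1]{GT}: there is an absolute constant $c>0$
such that $\exp(c\Lambda_{\mu}^{\ast}/n)\in L^1(\mu)$ for every centered log-concave probability measure $\mu$ on $\mathbb{R}^n$.
We prove their theorem in the following form.

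\begin{theorem}\label{th:main}Let $\mu$ be a log-concave probability measure on $\mathbb{R}^n$, $n\gr 1$. For every $0<c<1$,
\begin{equation}\label{eq:main}
\int_{\mathbb{R}^n}\exp\left(\frac{c}{n}\Lambda_{\mu}^{\ast}(x)\right)d\mu(x)\ls\frac{(en)^c}{(1-c)^2}.
\end{equation}
In particular, all the moments of $\Lambda_{\mu}^{\ast}$ are finite.
\end{theorem}

The proof in \cite{GT} is written for $c=\frac{1}{16}$, with the bound $2\exp(\frac{1}{16}n\ln n)$, and it is noted there that it
extends to $c<\frac18$. For $c=\frac{1}{16}$ the right-hand side of \eqref{eq:main} is less than $2\exp(\frac{1}{16}\ln n)$. For uniform
measures on convex bodies, Pafis \cite{Pafis-cramer} obtained the bound $2^c\Gamma(1-c)n^c$ for all $0<c<1$, and pointed out
that the argument available for log-concave measures gave less \cite[Remark~6.7]{Pafis-cramer}. Theorem~\ref{th:main} has the same
range of $c$ and the same growth in $n$ as his bound for convex bodies.

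Since \eqref{eq:main} is polynomial in $n$, it also contains the second main result of \cite{GT}, which required a separate
tail estimate there. We state it with the dependence on $p$ that was found in \cite{Pafis-cramer}.

\begin{theorem}\label{th:moments}Let $\mu$ be a log-concave probability measure on $\mathbb{R}^n$. For every $p\gr 1$,
$$\|\Lambda_{\mu}^{\ast}\|_{L^p(\mu)}\ls n\ln(en)+3pn.$$
In particular, $\|\Lambda_{\mu}^{\ast}\|_{L^2(\mu)}\ls Cn\ln n$ for $n\gr 2$, where $C>0$ is an absolute constant.
\end{theorem}

Both theorems are proved in Section~\ref{section-3}. Let us compare the argument with the earlier one.
In \cite{GT} the measure is put in isotropic position, and one works with a level set $R$ of the density that carries most of
the mass. Gr\"unbaum's lemma and a bound for one-dimensional marginals show that $R$ contains a Euclidean ball.
Fradelizi's inequality and the lower bound for the isotropic constant then control the half-space depth, and hence
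$\Lambda_{\mu}^{\ast}$, on $(1-\delta)R$. Finally, a dilation inequality estimates the measure of $(1-\delta)R$, and $\delta$ is
balanced against the level. The proof of \cite[Proposition~6.5]{Pafis-cramer} follows the same scheme.

We avoid these steps by using all the level sets at once. The measure $\mu$ is a superposition of the Lebesgue measures
on the level sets of its density, and for Lebesgue measure the effect of a dilation is known exactly. Each level set is
compared with a small homothetic copy of itself, so no Euclidean ball and no special position are needed
(Lemma~\ref{lem:one-level}). What remains is a single integral over the levels, which Jensen's inequality takes care of
(Lemma~\ref{lem:levels}).

The two ideas that we combine have both appeared before. Lemma~\ref{lem:one-level} is the argument used for convex bodies
in \cite[Lemma~5.1 and Section~6]{Pafis-cramer}; we only observe that it needs nothing more than a lower bound for the density on
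the body. The passage from uniform measures to general ones through level sets is a classical device, and Pafis has
recently applied it to the half-space depth of discrete log-concave measures on $\mathbb{Z}^n$ \cite[Theorem~1.2]{Pafis-discrete}.

Section~\ref{section-4} is not needed for the two theorems above. There we apply Lemma~\ref{lem:levels} to Tukey's half-space
depth $\varphi_{\mu}(x)$, the infimum of $\mu(H)$ over the closed half-spaces $H$ that contain $x$.

\begin{theorem}\label{th:depth}Let $\mu$ be a log-concave probability measure on $\mathbb{R}^n$. For every $\delta>0$,
\begin{equation}\label{eq:depth}\mu(\{x:\varphi_{\mu}(x)\ls\delta\})\ls 90n\,\delta^{\frac{2}{n+1}}.\end{equation}
Consequently, $\mathbb{E}_{\mu}(e^{p\Lambda_{\mu}^{\ast}})\ls\mathbb{E}_{\mu}(\varphi_{\mu}^{-p})<\infty$ for all $0<p<\frac{2}{n+1}$.
\end{theorem}

This improves the exponents in \cite[Theorems~1.4 and~1.5]{GT}. The exponent $\frac{2}{n+1}$ is not new: with a constant depending
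on $n$, the estimate goes back to B\'ar\'any and Larman \cite{BL} for convex bodies, and it was extended to log-concave measures by
Pafis in his work on economic cap coverings \cite[Theorem~1.5 and Section~5]{Pafis-caps}. The only additional tool in our proof is Riesz's
rearrangement inequality, and the factor $n$ that it produces is of the right order. We close by deducing the uniform lower
threshold for random polytopes of \cite[Theorem~1.3]{GT}.

\section{Level sets of a log-concave density}\label{section-2}

We write $|\cdot|$ both for the Euclidean norm and for Lebesgue measure. The open Euclidean unit ball is denoted by $B_2^n$
and its volume by $\omega_n$. It will be convenient to use the term convex body for a non-empty bounded \emph{open} convex set.

As in \cite{GT}, log-concave probability measures are assumed not to be supported on a hyperplane. By Borell's
theorem \cite{Borell}, such a measure $\mu$ has a density $f$ which satisfies
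\begin{equation}\label{eq:lc}f((1-p)x+pz)\gr f(x)^{1-p}f(z)^p,\qquad x,z\in\mathbb{R}^n,\quad 0<p<1.\end{equation}
A log-concave density is bounded and tends to $0$ at infinity (see \cite[Lemma~2.2.1]{BGVV}), and it is continuous in the
interior of its support. We set $f=0$ on the boundary of the support, which affects neither $\mu$ nor \eqref{eq:lc}.
Then, with $M=\sup f$, the level sets
$$S_u=\{x\in\mathbb{R}^n:f(x)>u\},\qquad 0<u<M,$$
are convex bodies. By Fubini's theorem, for every Borel function $g:\mathbb{R}^n\to[0,\infty]$,
\begin{equation}\label{eq:layers}\int_{\mathbb{R}^n}g\,d\mu=\int_0^M\int_{S_u}g(x)\,dx\,du.\end{equation}

\begin{lemma}\label{lem:levels}For every $0<p<1$ we have that
$$\int_0^Mu^{-p}|S_u|^{1-p}\,du\ls\frac{e^{np}}{1-p}.$$
\end{lemma}

\begin{proof}Set $q=1-p$. Integrating \eqref{eq:lc} in $x$ and taking the supremum over $z$ we get
\begin{equation}\label{eq:power}M^p\int_{\mathbb{R}^n}f(x)^q\,dx\ls q^{-n}.\end{equation}
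Now apply Jensen's inequality to the concave function $t\mapsto t^q$ and the probability density $qM^{-q}u^{q-1}$ on $(0,M)$.
Since $\int_0^Mqu^{q-1}|S_u|\,du=\int f^q$, this gives
$$\int_0^Mu^{q-1}|S_u|^q\,du\ls\frac{M^q}{q}\left(M^{-q}\int_{\mathbb{R}^n}f^q\right)^q
=\frac1q\left(M^p\int_{\mathbb{R}^n}f^q\right)^q\ls\frac{q^{-nq}}{q}.$$
Finally, $q^{-q}=(1+p/q)^q\ls e^p$.
\end{proof}

Inequality \eqref{eq:power} is well known. The same computation, with $q=\frac12$, appears in \cite[Remark~2.3]{GT}, where it
is credited to the referee; see also \cite{FMW} for finer results on the integrals $\int f^q$.

\section{Moments of the Cram\'{e}r transform}\label{section-3}

We first estimate the contribution of a single level set to \eqref{eq:layers}.

\begin{lemma}\label{lem:one-level}Let $K$ be a convex body on which $f\gr u>0$. For every $0<c<1$ we have that
$$\int_K\exp\left(\frac{c}{n}\Lambda_{\mu}^{\ast}(x)\right)dx\ls\frac{n^c}{1-c}\,u^{-c/n}|K|^{1-c/n}.$$
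\end{lemma}

\begin{proof}Let $b$ be the barycenter of $K$. For $x\in K$ let $r=r(x)=\inf\{t>0:x-b\in t(K-b)\}$. Then $0\ls r<1$ and, by convexity,
the set $D=(1-r)(K-b)$ satisfies $x+D\subseteq K$. The barycenter of $D$ is the origin, so for every $\xi\in\mathbb{R}^n$,
$$e^{\Lambda_{\mu}(\xi)-\langle x,\xi\rangle}=\int_{\mathbb{R}^n}e^{\langle\xi,y\rangle}f(x+y)\,dy
\gr u\int_D(1+\langle\xi,y\rangle)\,dy=u|K|(1-r)^n.$$
Taking the infimum over $\xi$ and using $1-r^n\ls n(1-r)$, we obtain
$$\exp\left(\frac{c}{n}\Lambda_{\mu}^{\ast}(x)\right)\ls (u|K|)^{-c/n}\,n^c\,(1-r(x)^n)^{-c}.$$
For $0<t\ls 1$ the set $\{x\in K:r(x)<t\}=b+t(K-b)$ has volume $t^n|K|$. Thus, if $x$ is uniformly distributed in $K$ then $r(x)^n$ is
uniformly distributed in $[0,1]$, and hence $\int_K(1-r(x)^n)^{-c}dx=|K|/(1-c)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:main}$]We use \eqref{eq:layers}, then Lemma~\ref{lem:one-level} with $K=S_u$, and then
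Lemma~\ref{lem:levels} with $p=c/n$:
\[\int_{\mathbb{R}^n}\exp\left(\frac{c}{n}\Lambda_{\mu}^{\ast}\right)d\mu
\ls\frac{n^c}{1-c}\int_0^Mu^{-c/n}|S_u|^{1-c/n}\,du
\ls\frac{n^c}{1-c}\cdot\frac{e^c}{1-c/n}\ls\frac{(en)^c}{(1-c)^2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:moments}$]Let $Y=(\Lambda_{\mu}^{\ast}-n\ln(en))/(2n)$ and $Y_+=\max\{Y,0\}$.
Theorem~\ref{th:main} with $c=\frac12$ says that $\mathbb{E}_{\mu}(e^Y)\ls 4$. Since $Y_+^p\ls(p/e)^pe^Y$, we get
$\|Y_+\|_{L^p(\mu)}\ls 4p/e\ls 3p/2$. It remains to note that $0\ls\Lambda_{\mu}^{\ast}\ls n\ln(en)+2nY_+$.
\end{proof}

\begin{remark}\rm For $c=1/(5\ln(en))$ the right-hand side of \eqref{eq:main} is at most $\frac{25}{16}e^{1/5}<2$. In terms of the
Orlicz norm associated with $\psi_1(t)=e^t-1$, this means that $\|\Lambda_{\mu}^{\ast}\|_{L^{\psi_1}(\mu)}\ls 5n\ln(en)$.
The bound in \cite{GT} is of order $n^2\ln n$; the order $n\ln n$ also follows from \cite{Pafis-cramer}.
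\end{remark}

\section{Applications and further remarks}\label{section-4}

\subsection{Distribution of the half-space depth}

To reach the exponent $\frac{2}{n+1}$ we replace the homothetic copy $x+D$ of $K$ by the Macbeath region $K\cap(2x-K)$.
These regions were introduced in \cite{Macbeath}, and they are the basic tool of \cite{BL}. For a convex body $K$ we set
$$v_K(x)=\frac{|K\cap(2x-K)|}{|K|}=\frac{(\mathbf{1}_K\ast\mathbf{1}_K)(2x)}{|K|}.$$
We shall use Riesz's rearrangement inequality \cite[Theorem~3.7]{LL} in the following form: if $A_1,A_2,A_3\subset\mathbb{R}^n$ are
Borel sets of finite volume and $A_i^{\ast}$ is the centered Euclidean ball with $|A_i^{\ast}|=|A_i|$, then
\begin{equation}\label{eq:riesz}\int_{A_3}\mathbf{1}_{A_1}\ast\mathbf{1}_{A_2}\ls\int_{A_3^{\ast}}\mathbf{1}_{A_1^{\ast}}\ast\mathbf{1}_{A_2^{\ast}}.\end{equation}
The idea of comparing the convolution square of a convex body with that of a ball by means of \eqref{eq:riesz} goes back at least
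to Kiener \cite{Kiener}.

\begin{lemma}\label{lem:macbeath}Let $K$ be a convex body in $\mathbb{R}^n$, $n\gr 2$. For every $\delta>0$ we have that
$$|\{x\in K:v_K(x)\ls\delta\}|\ls 4n\,\delta^{\frac{2}{n+1}}|K|.$$
\end{lemma}

\begin{proof}Write $B=B_2^n$ and $m=\frac{n+1}{2}$. We start with a lower bound for $v_B$. Let $0<|x|<1$ and $a=1-|x|^2$. Consider the
centered ellipsoid $\mathcal{E}$ with semi-axis $a/4$ in the direction of $x$ and all other semi-axes equal to $\sqrt{a}/2$. If
$y\in\mathcal{E}$ then $|x\pm y|^2\ls|x|^2+\frac a2+\frac a4<1$, so $x+\mathcal{E}\subseteq B\cap(2x-B)$. By Bernoulli's inequality
we have $1-|x|^n\ls na/2$, and hence
\begin{equation}\label{eq:ball}v_B(x)\gr\frac{|\mathcal{E}|}{|B|}=\left(\frac a4\right)^m\gr\left(\frac{1-|x|^n}{2n}\right)^m.\end{equation}
After a dilation we may assume that $|K|=|B|$. Let $A=\{x\in K:v_K(x)\ls\delta\}$ and $\alpha=|A|/|K|$. By convexity, $v_K$ vanishes
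outside $K$. Therefore, $\int_Kv_K=2^{-n}|K|=\int_Bv_B$. On the other hand, \eqref{eq:riesz} with $A_1=A_2=K$ and $A_3=2(K\setminus A)$ gives
$$\int_{K\setminus A}v_K\ls\int_{\{|x|^n\ls 1-\alpha\}}v_B.$$
We subtract, and use \eqref{eq:ball} and the fact that $1-|x|^n$ is uniformly distributed in $[0,1]$ when $x$ is uniformly distributed in $B$:
$$\delta\alpha\gr\frac{1}{|K|}\int_Av_K\gr\frac{1}{|B|}\int_{\{1-\alpha<|x|^n<1\}}v_B
\gr\int_0^{\alpha}\left(\frac{s}{2n}\right)^mds=\frac{\alpha}{m+1}\left(\frac{\alpha}{2n}\right)^m.$$
Since $m+1\ls 2^m$, it follows that $\alpha\ls 4n\,\delta^{1/m}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:depth}$]If $n=1$ then $\varphi_{\mu}=\min\{F,1-F\}$, where $F$ is the continuous distribution
function of $\mu$, and so $\mu(\{\varphi_{\mu}\ls\delta\})\ls 2\delta$. Assume that $n\gr 2$ and set $\kappa=\frac{2}{n+1}\ls\frac23$.
Let $x\in S_u$. The set $S_u\cap(2x-S_u)$ is symmetric about $x$, so a closed half-space that contains $x$ contains at least half of
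its volume. Since $f>u$ on this set,
$$\varphi_{\mu}(x)\gr\tfrac12\,u|S_u|\,v_{S_u}(x).$$
Lemma~\ref{lem:macbeath} now shows that $|\{x\in S_u:\varphi_{\mu}(x)\ls\delta\}|\ls 4n(2\delta)^{\kappa}u^{-\kappa}|S_u|^{1-\kappa}$.
From \eqref{eq:layers} and Lemma~\ref{lem:levels} we get
$$\mu(\{\varphi_{\mu}\ls\delta\})\ls 4n(2\delta)^{\kappa}\frac{e^{n\kappa}}{1-\kappa}\ls 12e^2n\,\delta^{\kappa}\ls 90n\,\delta^{\kappa},$$
because $2^{\kappa}e^{n\kappa}\ls e^{(n+1)\kappa}=e^2$. This proves \eqref{eq:depth}, and integration of this tail estimate shows that
$\varphi_{\mu}^{-p}\in L^1(\mu)$ for $0<p<\frac{2}{n+1}$. Finally, Markov's inequality gives
$\varphi_{\mu}(x)\ls\mu(\{z:\langle z-x,\xi\rangle\gr 0\})\ls e^{\Lambda_{\mu}(\xi)-\langle x,\xi\rangle}$ for every $\xi$,
that is, $e^{\Lambda_{\mu}^{\ast}}\ls 1/\varphi_{\mu}$.
\end{proof}

\begin{remark}\label{rem:optimal}\rm Both assertions of Theorem~\ref{th:depth} are sharp for the uniform measure $\mu$ on $B_2^n$.
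Let $|x|=1-h$, where $0<h<1$. The cap of height $h$ whose base is centered at $x$ lies in a cylinder of height $h$ and radius $\sqrt{2h}$.
Since $\omega_{n-1}/\omega_n\ls n/2$, we get $\varphi_{\mu}(x)\ls(4h)^{\frac{n+1}{2}}$. Thus, for $0<\delta<1$,
$$\mu(\{\varphi_{\mu}\ls\delta\})\gr 1-\Big(1-\tfrac14\delta^{\frac{2}{n+1}}\Big)^n,$$
and the right-hand side is asymptotic to $\frac n4\delta^{\frac{2}{n+1}}$ as $\delta\to 0$. Next, the choice $\xi=x/(h|x|)$ gives
$$e^{-\Lambda_{\mu}^{\ast}(x)}\ls\frac{\omega_{n-1}}{\omega_n}\int_0^{\infty}e^{1-s/h}(2s)^{\frac{n-1}{2}}ds=C_nh^{\frac{n+1}{2}},$$
so $\exp\big(\frac{2}{n+1}\Lambda_{\mu}^{\ast}\big)$ is not integrable. In particular, the case $n=1$ shows that $0<c<1$ is the largest range
for which the integral in Theorem~\ref{th:main} is finite in every dimension.
\end{remark}

\subsection{A uniform threshold for the measure of random polytopes}

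By \cite[Theorem~1.3]{GT}, $\exp(Cn\ln n)$ random points suffice for $K_N$ to capture almost all the mass of any log-concave
probability measure on $\mathbb{R}^n$. If we insert Theorem~\ref{th:depth} in the argument given there, we see that any $C>\frac12$ will do.
The value $\frac12$ is the one that occurs for the Euclidean ball (see \cite{BCGTT}).

\begin{corollary}For every $\varepsilon>0$,
$$\inf_{\mu}\,\inf\Big\{\mathbb{E}_{\mu^N}[\mu(K_N)]:N\gr\exp\big((\tfrac12+\varepsilon)n\ln n\big)\Big\}\longrightarrow 1$$
as $n\to\infty$, where $\mu$ ranges over the log-concave probability measures on $\mathbb{R}^n$.
\end{corollary}

\begin{proof}We use a lemma that originates in \cite{DFM}, in the form given in \cite[Lemma~3]{CTV}: if $N>n$ and $\varphi_{\mu}\gr\delta$
on a Borel set $A$, then $K_N\supseteq A$ with probability at least $1-2\binom{N}{n}(1-\delta)^{N-n}$. By monotonicity it is enough to consider
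$N=\lceil n^{(1/2+\varepsilon)n}\rceil$. Let $\delta=n^{-(1+\varepsilon)(n+1)/2}$ and $A=\{\varphi_{\mu}>\delta\}$. By \eqref{eq:depth},
$$1-\mathbb{E}_{\mu^N}[\mu(K_N)]\ls 90n^{-\varepsilon}+2\exp\big(n\ln N-(N-n)\delta\big).$$
The right-hand side tends to $0$, because $N\delta\gr n^{(\varepsilon n-1-\varepsilon)/2}$ while $n\ln N=O(n^2\ln n)$.
\end{proof}

\footnotesize
\medskip

\noindent{\bf Keywords:} Cram\'er transform, log-concave measures, level sets, half-space depth, random polytopes.

\smallskip

\noindent{\bf 2020 MSC:} Primary 60D05; Secondary 52A23, 52A22, 60E15.

\end{document}
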